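\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\title[The cusp graph and weighted $L^2$-(co)homology]
{The cusp graph and weighted $L^2$-(co)homology of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Coxeter system whose nerve is the one-skeleton of a generalized
homology sphere of dimension at least two with Euclidean $2$-cells. Mogilski
showed that for $\Q\geq\mathbf{1}$ the weighted $L^2$-(co)homology of its Davis
complex is concentrated in degree two. His argument rests on the geometrization
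of $3$-manifolds. In this article we give a short elementary proof. The main
step is to integrate a form $f\,dg$ around the faces of the chambers and to sort
the resulting terms by descent sets. No geometric structure, Poincar\'e duality
or spectral sequence is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with nerve $L$ and Davis complex $\Sigma_L$.
For each multiparameter $\Q$ of positive real numbers, Dymara \cite{Dymara} and
Davis--Dymara--Januszkiewicz--Okun \cite{DDJO} define weighted $L^2$-Betti
numbers $L^2_\Q b_k(\Sigma_L)$, which are the ordinary $L^2$-Betti numbers of
$W$ when $\Q=\mathbf{1}$. The first main theorem of \cite{Mogilski} computes
them for $\Q\geq\mathbf{1}$ when $L$ is the one-skeleton of a generalized
homology sphere with Euclidean $2$-cells. Our aim is to prove that theorem by
elementary means.

The proof in \cite{Mogilski} thickens $\Sigma_L$ to a homology manifold with
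boundary, studies the boundary with a spectral sequence, and applies weighted
Poincar\'e duality. Its deepest ingredient is the vanishing of
$L^2_{\mathbf 1}b_2(\Sigma_L)$ when $L$ is the one-skeleton of a $2$-sphere,
which is deduced from the work of Lott--L\"uck \cite{LottLuck} and Perelman's
geometrization theorem. This vanishing is due to Davis--Okun \cite{DO} for
right-angled groups and to Schroeder \cite{Schroeder1,Schroeder2} in general.
They use Andreev's theorem \cite{Andreev} and Dodziuk's computation for
$\mathbb{H}^3$ \cite{Dodziuk}. Recently Avramidi--Okun--Schreve \cite{AOS}
found a proof without hyperbolic geometry, using branched covers and skew
fields of characteristic two. Their proof is for right-angled groups, whereas
the theorem also allows the labels $3$, $4$ and $6$.

The proof given here has three steps.

\begin{itemize}
\item When $L$ is the one-skeleton of a $2$-sphere, we show directly that
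$\Sigma_L$ has no nonzero square-summable $2$-cycle, whatever the labels.
\item If the $2$-cells are Euclidean, Euler's formula turns this into a
Poincar\'e inequality on $W$. The inequality passes from the top cells of a
higher-dimensional sphere to the whole sphere.
\item A truncation argument then treats all $\Q\geq\mathbf{1}$ at once.
\end{itemize}

The article is organized as follows. Section~2 fixes notation. Section~3, which
contains the new argument, introduces a graph that we call the cusp graph and
shows that a function of finite energy on it has the same value at all vertices.
Section~4 recalls weighted $L^2$-(co)homology and carries out the truncation.
In Section~5 we recognize $2$-cycles as gradients on the cusp graph, which gives
the first step.

\begin{theorem*}[Theorem \ref{thm:planar}]
If the nerve $L$ is the one-skeleton of a cellulation of $S^2$, then
$L^2_{\mathbf 1}b_2(\Sigma_L)=0$.
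\end{theorem*}

We then obtain \cite[Theorem 5.3]{Mogilski} in full, along with its formula for
the second Betti number. The other computations of that paper, in which the
nerve need not be a graph, are not considered here.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $\Lambda$ be a cell complex that is a generalized homology $n$-sphere,
$n\geq2$. Assume that its one-skeleton is the nerve $L$ and that each of its
$2$-cells is Euclidean. Then $L^2_\Q b_k(\Sigma_L)=0$ for all $k\neq2$ and all
$\Q\geq\mathbf{1}$.
\end{theorem*}

Several of the ideas involved are not new. The algebra of bounded functions of
finite energy is the classical Royden algebra, and truncation is a standard tool
in its study \cite{Soardi}. Stokes' theorem for integrable forms, of which we
use a discrete analogue, goes back to Gaffney \cite{Gaffney}. The relation
between finite energy, nonamenability and the first $L^2$-Betti number is in
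Bekka--Valette \cite{BV}, and the second step glues subgroups along infinite
intersections in the manner of Peterson--Thom \cite{PT}. The work closest in
spirit to Section~3 is the recent preprint \cite{OpenAI} on the Singer
conjecture in dimension four. It also studies the translates of one bounded
function of finite energy, and uses the same truncation. There the translates
define a boundary for the group, which is analyzed by means of convergence
actions and Bowditch's pretrees. We construct no boundary and use no result of
\cite{OpenAI}. To our knowledge, Lemma~\ref{lemma:circulation} and its use in
Proposition~\ref{prop:constant} are new.

\section{Preliminaries}

\subsection{Coxeter systems and descent sets.}
Our reference is \cite{Davis}. Throughout, $S$ is finite, $m_{st}$ is the order
of $st$, and $l$ is word length. A subset $T\subseteq S$ is \emph{spherical} if
the subgroup $W_T$ that it generates is finite. The nonempty spherical subsets
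are the simplices of the \emph{nerve} $L$, and we write $s\sim t$ if $\{s,t\}$
is an edge of $L$. In this article $L$ is always a graph, so \emph{any three
distinct elements of $S$ generate an infinite group}.

The \emph{descent set} of $w\in W$ is
\[
D(w):=\{s\in S\mid l(sw)<l(w)\}.
\]
It is spherical \cite[Lemma 4.7.2]{Davis}, and it is empty only for $w=1$. The
folding condition \cite[Section 3.2]{Davis} says that for $r,s\in S$,
\begin{equation}\label{eq:folding}
s\text{ lies in exactly one of }D(w),\ D(wr)
\quad\Longleftrightarrow\quad sw=wr.
\end{equation}

\subsection{Cell complexes.}
As in \cite{Mogilski}, cells are convex polytopes, and two cells of a cell
complex $\Lambda$ are disjoint or meet in a common face. We call $\Lambda$ a
\emph{generalized homology $n$-sphere}, or $GHS^n$, if it is a homology
$n$-manifold with the homology of $S^n$. A $GHS^2$ is a closed surface, hence
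is $S^2$. In a $GHS^n$ every cell lies in an $n$-cell, and every $(n-1)$-cell
lies in exactly two. Any two $n$-cells are joined by a \emph{gallery}, that is,
by a chain of $n$-cells in which consecutive ones share an $(n-1)$-cell. Indeed,
each gallery class is a cycle mod $2$, and
$H_n(\Lambda;\mathbb{Z}/2)=\mathbb{Z}/2$.

Suppose that $L$ is the one-skeleton of $\Lambda$, and let $T$ be the vertex set
of a cell. An edge with both ends in $T$ belongs to that cell, so the nerve of
$W_T$ is the one-skeleton of the cell. A $2$-cell is \emph{Euclidean} if $W_T$
is a cocompact Euclidean reflection group. Then $W_T$ is generated by the
reflections in the sides of a Euclidean polygon with angles $\pi/m_{st}$. Hence
these $m_{st}$ lie in $\{2,3,4,6\}$, and summing over the edges of the cell
gives
\begin{equation}\label{eq:angles}
\sum\frac{1}{m_{st}}=|T|-2.
\end{equation}

\subsection{The Davis complex.}
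The \emph{Davis complex} $\Sigma_L$ is the geometric realization of the poset of
cosets $wW_T$ with $T$ spherical. It is contractible \cite{Davis}, and it is the
barycentric subdivision of a complex $\Sigma_{cc}$ with one cell for each such
coset. The one-skeleton of $\Sigma_{cc}$ is the Cayley graph, with edges
$\{w,ws\}$. As $L$ is a graph, the only other cells are the $2m_{st}$-gons
$wW_{\{s,t\}}$ with $s\sim t$.

\section{The cusp graph}

In this section $L$ is the one-skeleton of a cellulation of $S^2$, with
arbitrary labels.

\subsection{Construction.}
Let $P$ be the one-skeleton of the dual cellulation. Each $s\in S$ gives a dual
$2$-cell, whose boundary is a loop $P_s\subset P$. We orient these loops using
an orientation of $S^2$. For $s\sim t$, let $e_{st}$ be the edge common to $P_s$
and $P_t$, oriented as in $P_s$. As $1$-chains,
\[
e_{ts}=-e_{st},\qquad P_s=\sum_{t\sim s}e_{st},\qquad \sum_{s\in S}P_s=0.
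\]
Take a copy $wP$ of $P$ for each $w\in W$, and identify $wx$ with $wsx$ whenever
$x\in P_s$. The result is a connected graph $G$ on which $W$ acts on the left.
We call it the \emph{cusp graph}, since its vertices have infinite stabilizers.
Let $G^s$ denote the set of points fixed by $s$.

Give every edge length one. If $f\colon G\to\R$ is $C^1$ on each closed edge,
put
\[
|f|_w:=\max_{wP}|f'|,\qquad \|f\|^2:=\sum_{w\in W}|f|_w^2 .
\]
Let $\A$ be the set of bounded such functions with $\|f\|<\infty$. It is a
$W$-invariant algebra, because for $\gamma\in W$ and $f,h\in\A$,
\begin{equation}\label{eq:algebra}
\|f\circ\gamma\|=\|f\|,\qquad \|fh\|\leq \|f\|\sup|h|+\|h\|\sup|f|.
\end{equation}

\subsection{A circulation on the nerve.}
The following picture motivates the next lemma but is not used in the proof.
Think of $P$ as the one-skeleton of an ideal polyhedron. The edge $e_{st}$ cuts
off a half-plane from the wall of $s$, and $I_{st}(f)$ is the integral of
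$f\,dg$ along the ideal boundary of this half-plane.

\begin{lemma}\label{lemma:circulation}
Fix $g\in\A$. There are linear maps $I_{st}\colon\A\to\R$, one for each ordered
pair $s\sim t$, with the following properties.
\begin{enumerate}[(i)]
\item $I_{ts}=-I_{st}$, and $\sum_{t\sim s}I_{st}=0$ for every $s\in S$.
\item If $f$ vanishes on $G^s$, then $I_{st}(f)=0$.
\item If $p$ is a polynomial, then $I_{st}(p(g))=\int_{e_{st}}p(g)\,dg$.
\item If $f_i\to f$ pointwise in $\A$, with $\sup|f_i|$ and $\|f_i\|$ bounded,
then $I_{st}(f_i)\to I_{st}(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $f\in\A$, define a function on the oriented edges of the Cayley graph by
\[
\theta(w,wr):=(-1)^{l(w)}\int_{wP_r}f\,dg\qquad(w\in W,\ r\in S).
\]
It is antisymmetric because $wrP_r=wP_r$, and $\sum_r\theta(w,wr)=0$ because
$\sum_rP_r=0$. The loop $wP_r$ has at most $|S|$ edges, and subtracting from $f$
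one of its values on the loop does not change the integral. Therefore
\begin{equation}\label{eq:summable}
|\theta(w,wr)|\leq|S|^2\,|f|_w\,|g|_w ,
\end{equation}
and $\theta$ is absolutely summable by the Cauchy--Schwarz inequality.

For spherical subsets $A$ and $B$, let $\Theta(A,B)$ be the sum of
$\theta(w,wr)$ over all $(w,r)$ with $D(w)=A$ and $D(wr)=B$. Absolute
summability gives
\[
\Theta(B,A)=-\Theta(A,B),\qquad\sum_B\Theta(A,B)=0.
\]
By \eqref{eq:folding}, $\Theta(A,B)=0$ unless $A$ and $B$ differ by exactly one
element. Abbreviate $\{s\}$ to $s$ and $\{s,t\}$ to $st$. Since no spherical
subset has three elements, the cases $A=st$ and $A=s$ read
\[
\Theta(s,st)=-\Theta(t,st),\qquad
\sum_{t\sim s}\Theta(s,st)=\Theta(\emptyset,s)=\theta(1,s)=\int_{P_s}f\,dg .
\]
These two identities say that (i) holds for
\[
I_{st}(f):=\int_{e_{st}}f\,dg+\Theta(t,st).
\]

If $(w,r)$ contributes to $\Theta(t,st)$, then $sw=wr$ by \eqref{eq:folding}, so
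$wP_r\subset G^s$. Since also $e_{st}\subset G^s$, we get (ii). If $f=p(g)$,
then $f\,dg$ is exact and $\theta=0$, which gives (iii).

For (iv), each integral in the definition of $I_{st}(f_i)$ converges by bounded
convergence. By \eqref{eq:summable}, the terms with $w$ outside a finite set
$Z\subset W$ contribute at most
$|S|^3\|f_i\|\bigl(\sum_{w\notin Z}|g|_w^2\bigr)^{1/2}$, which is small
uniformly in $i$ when $Z$ is large.
\end{proof}

\subsection{Functions of finite energy.}

\begin{prop}\label{prop:constant}
Every $g\in\A$ has the same value at all vertices of $G$.
\end{prop}

\begin{proof}
Since $\A$ is $W$-invariant and $G$ is connected, it is enough to show that
$g(x)=g(y)$ when $e_{st}$ runs from $x$ to $y$. Let $t_1,\dots,t_k$ be the
neighbors of $s$ other than $t$, and let $\Gamma_j$ be the infinite group
generated by $s$, $t$ and $t_j$. We claim that
\begin{equation}\label{eq:product}
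I_{st}\Bigl(\prod_{j=1}^k(g-g\circ\gamma_j)^2\Bigr)=0
\qquad\text{for all }\gamma_1\in\Gamma_1,\dots,\gamma_k\in\Gamma_k.
\end{equation}
Write $\gamma_j$ as a word in $s,t,t_j$. Then $g-g\circ\gamma_j$ is a
telescoping sum of functions $u-u\circ r$, where $u\in\A$ and
$r\in\{s,t,t_j\}$, and such a function vanishes on $G^r$. Expanding the product
in \eqref{eq:product} therefore gives a sum of terms $h\in\A$, each of which
vanishes on $G^s$, or on $G^t$, or on all of $G^{t_1},\dots,G^{t_k}$. Apply
Lemma~\ref{lemma:circulation} (i) and (ii). In the first two cases
$I_{st}(h)=-I_{ts}(h)=0$, and in the third
$I_{st}(h)=\sum_jI_{t_js}(h)=0$. This proves the claim.

Now let each $\gamma_j$ run through a sequence of distinct elements of
$\Gamma_j$. As $g$ is bounded, we may assume that $g(\gamma_jx)$ converges to a
number $c_j$. For each $w$ we have $|g\circ\gamma_j|_w=|g|_{\gamma_jw}\to0$,
because $\|g\|<\infty$. Since $G$ is connected, $g\circ\gamma_j\to c_j$
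pointwise. Put $p(\xi):=\prod_j(\xi-c_j)^2$. The products in \eqref{eq:product}
converge pointwise to $p(g)$, and by \eqref{eq:algebra} they satisfy the bounds
in Lemma~\ref{lemma:circulation} (iv). Together with (iii), this gives
\[
0=I_{st}(p(g))=\int_{g(x)}^{g(y)}p(\xi)\,d\xi .
\]
As $p$ is positive outside a finite set, $g(x)=g(y)$.
\end{proof}

\section{Weighted $L^2$-(co)homology}

\subsection{Definitions.}
Let $\Q=(q_s)_{s\in S}$ be positive real numbers that agree on conjugate
generators. Put $q_w:=q_{s_1}\dotsm q_{s_m}$ for a reduced expression
$w=s_1\dotsm s_m$, and $W_T(\Q):=\sum_{w\in W_T}q_w$. A simplex $\sigma$ of
$\Sigma_L$ has weight $\mu_\Q(\sigma):=q_w$, where $w$ is the shortest element
of the smallest coset in $\sigma$. The cochains that are square summable with
respect to $\mu_\Q$ form a complex with the usual coboundary $d$, and
\[
L^2_\Q H^k(\Sigma_L):=\ker d\,/\,\overline{\operatorname{im}d}.
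\]
This space is isomorphic to the corresponding homology, and its von Neumann
dimension is $L^2_\Q b_k(\Sigma_L)$; see \cite{DDJO,Dymara}. The dimension is
zero exactly when the space is zero. For $\Q=\mathbf{1}$ we recover ordinary
$L^2$-(co)homology, which can equally be computed from $\Sigma_{cc}$.

\subsection{Some results for $\Sigma_L$.}
The standard formula for the weighted Euler characteristic
(\cite[Corollary 3.4]{Dymara} and \cite[Theorem 17.1.9]{Davis}) is
\begin{equation}\label{eq:euler}
\sum_k(-1)^kL^2_\Q b_k(\Sigma_L)
=\sum_{T\text{ spherical}}\frac{(-1)^{|T|}}{W_T(\Q^{-1})}.
\end{equation}

For $f\colon W\to\R$, let $df$ be its coboundary on the Cayley graph, and let
$\|\cdot\|_2$ denote the unweighted $\ell^2$-norm. We say that $W$ satisfies the
\emph{Poincar\'e inequality} if there is a $C$ such that, whenever
$\|df\|_2<\infty$,
\[
\|f-c\|_2\leq C\|df\|_2\quad\text{for some constant }c.
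\]

\begin{lemma}\label{lemma:truncation}
Suppose that $W$ is infinite and satisfies the Poincar\'e inequality. If
$\Q\geq\mathbf{1}$, then $L^2_\Q b_0(\Sigma_L)=L^2_\Q b_1(\Sigma_L)=0$.
\end{lemma}

\begin{proof}
All weights are at least $1$, so no nonzero constant is square summable. This
settles degree $0$.

A weighted $L^2$ cocycle of degree $1$ is $dF$ for some function $F$ on the
vertices of $\Sigma_L$, and $dF$ is also square summable without weights. Let
$f$ be the restriction of $F$ to the vertices $w=wW_\emptyset$. Both $w$ and
$ws$ are adjacent to $wW_{\{s\}}$, so $df\in\ell^2$, and hence $f-c\in\ell^2$
for some $c$. Every other vertex $wW_T$ is adjacent to $w$, and $\Sigma_L$ has
bounded valence, so $F-c\in\ell^2$. For $\varepsilon>0$, the function
\[
F_\varepsilon:=\operatorname{sgn}(F-c)\max(|F-c|-\varepsilon,0)
\]
therefore has finite support. On each edge $|dF_\varepsilon|\leq|dF|$, and
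$dF_\varepsilon\to dF$ as $\varepsilon\to0$. By dominated convergence,
$dF_\varepsilon\to dF$ in the weighted norm. Thus
$dF\in\overline{\operatorname{im}d}$.
\end{proof}

\section{Computations}

\subsection{The case of the $2$-sphere.}

\begin{theorem}\label{thm:planar}
If the nerve $L$ is the one-skeleton of a cellulation of $S^2$, then
$L^2_{\mathbf 1}b_2(\Sigma_L)=0$.
\end{theorem}

\begin{proof}
We must show that a square-summable $2$-cycle $z$ of $\Sigma_{cc}$ is zero. Let
$z_{st}(w)$ be its coefficient on the cell $wW_{\{s,t\}}$, oriented so that the
boundary runs through $w,ws,wst,\dots$ in this order. Then
\[
z_{ts}(w)=-z_{st}(w),\qquad z_{st}(ws)=-z_{st}(w),\qquad
\sum_{t\sim s}z_{st}(w)=0,
\]
the last sum being the coefficient of $\partial z$ on the edge from $w$ to $ws$.
For fixed $w$, the first and third identities say that
$e_{st}\mapsto(-1)^{l(w)}z_{st}(w)$ is a $1$-cocycle on the dual cellulation of
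$S^2$. It is therefore the coboundary of a function $g_w\colon P\to\R$, which we
take to be linear on edges.

By the second identity, $g_{ws}-g_w$ is constant on $P_s$. These constants form
a $1$-cochain on $\Sigma_{cc}$. It is a cocycle, since its sum around
$wW_{\{s,t\}}$ telescopes when evaluated at a point of $e_{st}$. As
$\Sigma_{cc}$ is simply connected, we can add a constant to each $g_w$ so that
$g_{ws}=g_w$ on $P_s$ for all $w$ and $s$. Then $g(wx):=g_w(x)$ defines a
function on $G$, and $|g|_w=\max_{s\sim t}|z_{st}(w)|$ is square summable. Hence
$\arctan g\in\A$. By Proposition~\ref{prop:constant}, $g$ has the same value at
all vertices, so $z=0$.
\end{proof}

\subsection{The case where the $2$-cells are Euclidean.}

\begin{prop}\label{prop:poincare}
Suppose that the nerve $L$ is the one-skeleton of a cell complex $\Lambda$ that
is a $GHS^n$, $n\geq2$, with Euclidean $2$-cells. Then $W$ satisfies the
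Poincar\'e inequality.
\end{prop}

\begin{proof}
We induct on $n$. Let $n=2$, and let $V$, $E$ and $F$ be the numbers of
vertices, edges and $2$-cells of $\Lambda$. Summing \eqref{eq:angles} over the
$2$-cells gives $\sum_{\text{edges}}1/m_{st}=E-F$. So for $\Q=\mathbf{1}$ the
right side of \eqref{eq:euler} is
\[
1-\frac V2+\frac{E-F}{2}=0.
\]
We have $L^2_{\mathbf 1}b_0(\Sigma_L)=0$ because $W$ is infinite, and
$L^2_{\mathbf 1}b_2(\Sigma_L)=0$ by Theorem~\ref{thm:planar}. Hence
$L^2_{\mathbf 1}b_1(\Sigma_L)=0$. In other words, every square-summable $df$
lies in the closure of $d\ell^2(W)$.

An amenable Coxeter group is the product of a finite one and a Euclidean one
\cite[Proposition 17.2.1]{Davis}, so its nerve is a join of a simplex (possibly
empty) and boundaries of simplices. If such a join is a graph, its vertices have
degree at most $2$. The vertices of $L$ have degree at least $3$, so $W$ is not
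amenable. By Kesten's criterion \cite{Kesten}, there is a $C$ with
$\|u\|_2\leq C\|du\|_2$ for all $u\in\ell^2(W)$. Thus $d\ell^2(W)$ is closed,
and $df=du$ for some $u\in\ell^2(W)$. Then $c:=f-u$ is constant and
$\|f-c\|_2\leq C\|df\|_2$.

Now let $n\geq3$ and $\|df\|_2<\infty$. Let $U$ be the vertex set of an
$n$-cell. The boundary of this cell is an $(n-1)$-sphere with Euclidean
$2$-cells, so $W_U$ satisfies the Poincar\'e inequality, say with constant
$C_U$. Apply it on each coset $wW_U$ and sum the squares. We obtain a function
$c_U\colon W\to\R$, constant on each of these cosets, with
\[
\|f-c_U\|_2\leq C_U\|df\|_2 .
\]
Suppose that the $n$-cells with vertex sets $U$ and $U'$ share an $(n-1)$-cell.
Its vertex set $T$ has at least three elements, so $W_T$ is infinite. The
function $c_U-c_{U'}$ is square summable and is constant on each coset $wW_T$,
so it is zero. Since any two $n$-cells are joined by a gallery, all the $c_U$
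equal a single function $c$. Every $s\in S$ lies in some $U$, so $c(ws)=c(w)$
for all $w$ and $s$. Therefore $c$ is constant.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a cell complex that is a $GHS^n$, $n\geq2$. Assume that its
one-skeleton is the nerve $L$ and that each of its $2$-cells is Euclidean. Then
$L^2_\Q b_k(\Sigma_L)=0$ for all $k\neq2$ and all $\Q\geq\mathbf{1}$. For these
$\Q$,
\[
L^2_\Q b_2(\Sigma_L)=1-\sum_{s\in S}\frac{q_s}{1+q_s}
+\sum_{\{s,t\}\text{ an edge}}\frac{a_{st}}{(1+q_s)(1+q_t)},
\]
where for $m_{st}=2,3,4,6$ the number $a_{st}$ is, respectively,
\[
q_sq_t,\qquad \frac{q_s^3(1+q_s)}{1+q_s+q_s^2},\qquad
\frac{q_s^2q_t^2}{1+q_sq_t},\qquad
\frac{q_s^3q_t^3}{1+q_sq_t+q_s^2q_t^2}.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:poincare} and Lemma~\ref{lemma:truncation} give the
vanishing in degrees $0$ and $1$, and $\Sigma_L$ has no cells above dimension
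$2$. So $L^2_\Q b_2(\Sigma_L)$ is the right side of \eqref{eq:euler}. To
evaluate it, note that $W_{\{s\}}(\Q)=1+q_s$, and that
\[
W_{\{s,t\}}(\Q)=(1+q_s)(1+q_t)\sum_{i=0}^{m_{st}/2-1}(q_sq_t)^i
\]
when $m_{st}$ is even. When $m_{st}=3$ we have $q_s=q_t$ and
$W_{\{s,t\}}(\Q)=(1+q_s)(1+q_s+q_s^2)$.
\end{proof}

\begin{remark}
As observed in \cite[Lemma 4.8]{Mogilski}, vanishing in the top degree passes
from $\Q=\mathbf{1}$ to $\Q\leq\mathbf{1}$. If a weighted $L^2$ cochain $\psi$
of degree $2$ is orthogonal to all coboundaries, then $\mu_\Q\psi$ is an
ordinary cycle, and it is square summable because $\mu_\Q\leq1$. Thus
Theorem~\ref{thm:planar} also holds for all $\Q\leq\mathbf{1}$, which is
\cite[Lemma 5.1]{Mogilski}.
\end{remark}

\end{document}
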